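\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{hidelinks}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[Cusp formation by characteristics]{Cusp formation in nonlocal transport equations:\\ a short proof by characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Kwon, and Shim showed that, for every real \(1<b<5\), a class of nonlocal transport equations containing the \(b\)-family produces cusps of exact H\"older exponent \((5-b)/(b+3)\) from smooth data. We give a short proof of their theorem, including the localization of the singularity and the blow-up rates. The Jacobian of the flow, raised to the power \((b-1)/2\), solves a second-order ordinary differential equation. For steep data we show that it stays nearly affine in time and convex near its minimum, so that it first vanishes at a single label, and does so quadratically. All the assertions follow from this. The proof needs no self-similar profile, modulation, or maximum principle. It applies to every datum admitted by Kim, Kwon, and Shim, and to a set of smooth data that is open in the unweighted \(H^4\) topology.
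\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Smooth solutions of shallow water models such as the Camassa--Holm equation can break: the slope becomes infinite while the amplitude stays finite. That this happens can be seen from a Riccati inequality for the slope \cite{CE}. The shape of the wave at the moment of breaking is a finer question. Kim, Kwon, and Shim \cite{KKS} recently answered it for a large class of equations by proving stability estimates around a family of self-similar profiles. The purpose of this paper is to show that their answer can be read off directly from the flow map.

\subsection{The nonlocal equations}\label{sec:equations}

Fix \(1<b<5\) and \(g\in C^\infty(\R)\) with \(g(0)=0\). The problem studied in \cite{KKS} is
\begin{equation}\label{eq:main}
w_t-w_{txx}+\bigl(w+g'(w)\bigr)w_x=bw_xw_{xx}+ww_{xxx},\qquad w(\cdot,0)=w_0,
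\end{equation}
on the real line. Special cases are the \(b\)-family (\(g(w)=bw^2/2\)), with the Camassa--Holm and Degasperis--Procesi equations at \(b=2\) and \(b=3\), the rescaled generalized hyperelastic-rod equation (\(b=2\)), and the Fornberg--Whitham equation (\(b=3\), \(g(w)=w\)). Throughout,
\begin{equation*}
\ell:=\frac{2}{b-1}>\frac12,\qquad \gamma:=\frac{2\ell-1}{2\ell+1}=\frac{5-b}{b+3}.
\end{equation*}
Inverting \(1-\partial_x^2\) turns \eqref{eq:main} into
\begin{equation}\label{eq:nonlocal}
w_t+ww_x=-P_x,\qquad P:=K*\Bigl(g(w)+\frac{3-b}{2}w_x^2\Bigr),\qquad K(x):=\frac12e^{-|x|}.
\end{equation}
Put \(F:=g(w)-P\). Then \(P_{xx}=-F-\frac{3-b}{2}w_x^2\), and the \(x\)-derivative of \eqref{eq:nonlocal} reads
\begin{equation}\label{eq:slope}
w_{xt}+ww_{xx}+\frac1\ell w_x^2=F.
\end{equation}
With \(F\) replaced by zero, this is the generalized Hunter--Saxton equation.

\subsection{Main result}\label{sec:main-result}

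Let \(H^\infty:=\bigcap_kH^k(\R)\), and let \([f]_{C^\alpha(\Omega)}\) be the supremum of \(|f(x)-f(x')|/|x-x'|^\alpha\) over distinct \(x,x'\in\Omega\). The notation \(f_1\sim f_2\) means that \(f_1/f_2\) lies between two positive constants.

\begin{theorem}\label{thm:main}
There is a non-empty set of data \(w_0\in H^\infty\), open in \(H^\infty\) for the \(H^4\) norm, with the following property. The smooth solution \(w\) of \eqref{eq:main} has a finite lifespan \(T_*\), and there is a point \(x_*\in\R\) such that, for every bounded open set \(\Omega\subset\R\):
\begin{enumerate}[(i)]
\item \(w\) is bounded on \(\R\times[0,T_*)\), and \(\|w_x(\cdot,t)\|_{L^\infty(\R)}\to\infty\) as \(t\uparrow T_*\).
\item If \(0<\alpha\leq\gamma\), then \(\sup_{0\leq t<T_*}[w(\cdot,t)]_{C^\alpha(\Omega)}<\infty\).
\item Let \(\gamma<\alpha\leq1\). If \(x_*\notin\overline\Omega\), then \([w(\cdot,t)]_{C^\alpha(\Omega)}\) stays bounded as \(t\uparrow T_*\). If \(x_*\in\Omega\), then it tends to infinity, and for \(t\) close to \(T_*\),
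\begin{equation*}
[w(\cdot,t)]_{C^\alpha(\Omega)}\sim(T_*-t)^{-((2\ell+1)\alpha-(2\ell-1))/2}.
\end{equation*}
\end{enumerate}
\end{theorem}

This is Theorem~1.1 of \cite{KKS} with a stronger form of openness. There the class is open for a weighted \(H^5\) norm, relative to two constraints at the origin. Our explicit hypotheses on \(w_0\) are given in Theorem~\ref{thm:explicit}. We check in Appendix~\ref{app:KKS-data} that they hold for all the data of \cite[Theorem~5.1]{KKS}, so the explicit version of the theorem is recovered as well. The conditional stability theorem in modulated variables, through which \cite{KKS} reaches these results, is neither used nor reproved here. Beyond elementary analysis, we rely only on the classical Sobolev and Moser inequalities, the latter only for local existence.

\subsection{Related works}\label{sec:related}

\noindent\textit{Self-similar methods.}
The proof in \cite{KKS} follows the modulation method of Buckmaster, Shkoller, and Vicol \cite{BSV}. That method had earlier given the exponent \(3/5\) for the Camassa--Holm and regularized Saint--Venant equations \cite{KKY,KKS-rSV}, \(7/9\) for the Novikov equation \cite{KKKS}, and \(1/3\) for equations of Fornberg--Whitham type \cite{SW}. We keep two ideas from \cite{KKS}. One is that the pressure, although possibly unbounded, is integrable in time when \(\ell>1/2\). The other is the passage from a pointwise bound on the slope to the H\"older estimates.

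\medskip
\noindent\textit{Powers of the Jacobian.}
The change of unknown that we use is known. Lenells \cite{Lenells} used the square root of the Jacobian for the Hunter--Saxton equation. Sarria and Saxton \cite{SS} obtained representation formulas along characteristics for the periodic generalized Proudman--Johnson equation, and the threshold corresponding to \(b=5\) appears in their work. Closest to us is Preston \cite{Preston}, who studied a periodic relative of the \(b\)-family. He introduced the power \((b-1)/2\) of the Jacobian and derived the counterparts of \eqref{eq:ode} and \eqref{eq:energy-labels} below. His breakdown theorem is restricted to \(b=2,3\), where the integral of the squared slope is either conserved or absent from the equation.

\medskip
\noindent\textit{Cusps in characteristic coordinates.}
For the Euler equations in azimuthal symmetry, Neal, Shkoller, and Vicol \cite{NSV} obtained the \(C^{1/3}\) pre-shock by characteristics instead of self-similar variables, and our approach is in the same spirit. Armstrong, Chen, Huang, and Shen \cite{ACHS} found the exponent \(\gamma\) for generic conservative solutions of two families of equations with integer \(\ell\geq2\), by Taylor expansion in characteristic coordinates. Kim and Kwon \cite{KK} traced this exponent to a quadratic zero in the label, both for the generalized Hunter--Saxton equation with even \(\ell\) and for the Camassa--Holm equation. In the latter case nondegeneracy at the breaking time is a hypothesis, which they verify through the self-similar analysis of \cite{KKY}.

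\medskip
\noindent\textit{The present work.}
What we add is a direct proof of this nondegeneracy from the initial data, for all real \(\ell>1/2\) and all \(g\). It requires no conserved energy and no continuation of the flow beyond the singularity.

\subsection{Main ideas of the proof}\label{sec:ideas}

Let \(\phi\) be the \(\ell\)-th root of the Jacobian of the flow. If the initial slope has size \(1/\eps\), then in the time variable \(s=t/\eps\) equation \eqref{eq:slope} becomes \(\ell\phi_{ss}=\eps^2F\phi\). For \(F=0\) the solution is \(\phi=1-sh(y)\), where \(y\) is the label and \(-h\) is the rescaled initial slope. If \(h\) has a unique, nondegenerate maximum, then near the first zero \((y_*,S)\) of \(\phi\),
\begin{equation}\label{eq:intro-shape}
\phi\sim(S-s)+(y-y_*)^2.
\end{equation}
At time \(S\) this gives \(|x-x_*|\sim|y-y_*|^{2\ell+1}\) and \(|w_x|\sim|y-y_*|^{-2}\), which explains the exponent \(\gamma\).

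The relation \eqref{eq:intro-shape} uses only that \(\phi\) is decreasing in \(s\) and convex in \(y\). It therefore survives as long as \(\phi_s\) is close to \(-h\) in \(C^2\). Conversely, the only singular quantities in the first two \(y\)-derivatives of \(F\phi\) are \(\phi^{\ell-1}\) and \(\int\phi^{\ell-2}\,dy\). The lower bound in \eqref{eq:intro-shape} makes both integrable in time, so \(\phi_s\) moves by only \(O(\eps)\) in \(C^2\). One continuity argument closes this loop.

\medskip
\emph{Plan of the paper.} Section~\ref{sec:flow} contains the part of the argument that does not depend on the form of \(F\). Section~\ref{sec:formation} estimates \(F\) and proves blow-up under explicit hypotheses. Appendix~\ref{app:data} exhibits data satisfying them, and Appendix~\ref{app:local} supplies the routine local theory.

\section{The Jacobian and sharp H\texorpdfstring{\"o}{o}lder regularity at blow-up}\label{sec:flow}

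In this section \(w\) is any smooth function on \(\R\times[0,T_*)\) which is bounded, together with each of its derivatives, on \(\R\times[0,T]\) for every \(T<T_*\). We write \(w_0:=w(\cdot,0)\), and \(F\) stands for the left-hand side of \eqref{eq:slope}.

\subsection{Lagrangian variables}\label{sec:variables}

Given a time scale \(\eps>0\) and a length scale \(\delta>0\), define the flow \(\eta\) for \(0\leq s<T_*/\eps\) by
\begin{equation*}
\eta_s(y,s)=\eps w(\eta(y,s),\eps s),\qquad \eta(y,0)=\delta y.
\end{equation*}
In formulas involving \((y,s)\), functions of \((x,t)\) are evaluated at \((\eta(y,s),\eps s)\). Since \(\eta_{ys}=\eps w_x\eta_y\) and \(\eta-\delta y\) is bounded in \(y\), each \(\eta(\cdot,s)\) is an increasing diffeomorphism of \(\R\). Set \(\phi:=(\eta_y/\delta)^{1/\ell}>0\), so that
\begin{equation}\label{eq:dictionary}
\eta_y=\delta\phi^\ell,\qquad \eps w_x=\ell\,\frac{\phi_s}{\phi}.
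\end{equation}
Differentiating \(\ell\phi_s=\eps w_x\phi\) in \(s\) gives \(\ell\phi_{ss}=\eps^2(w_{xt}+ww_{xx}+w_x^2/\ell)\phi\). Hence
\begin{equation}\label{eq:ode}
\ell\phi_{ss}=\eps^2F\phi,\qquad \phi(\cdot,0)=1,\qquad \phi_s(\cdot,0)=-h,
\end{equation}
where
\begin{equation}\label{eq:h}
h(y):=-\frac{\eps}{\ell}\,w_0'(\delta y).
\end{equation}

\subsection{The shape of the Jacobian}\label{sec:shape}

Let \(I:=[-1,1]\) and \(M\geq2\). The following conditions say, quantitatively, that \(h\) has a unique and nondegenerate maximum:
\begin{equation}\label{eq:H}
\begin{gathered}
h(0)=1,\qquad |h|\leq M\ \text{ on }\R,\qquad h(y)\leq1-\frac1M\ \text{ for }|y|\geq1,\\
h\geq\frac1M\quad\text{and}\quad -M\leq h''\leq-\frac1M\ \text{ on }I.
\end{gathered}
\end{equation}
We measure functions of \(y\) in the norm
\begin{equation*}
\|f\|_X:=\max\bigl\{\|f\|_{L^\infty(\R)},\ \|f'\|_{L^\infty(I)},\ \|f''\|_{L^\infty(I)}\bigr\}.
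\end{equation*}
Under \eqref{eq:H}, \(h'\) vanishes somewhere in \(I\), and so \(\|h\|_X\leq2M\).

\begin{lemma}\label{lem:shape}
Assume \eqref{eq:H}. Let \(0<S\leq T_*/\eps\), and suppose that
\begin{equation*}
\|\phi_s(\cdot,s)+h\|_X\leq\sigma:=\frac1{4M},\qquad 0\leq s<S.
\end{equation*}
Then \(S<2\), and there are \(y_*\in(-1,1)\) and \(\mu\geq0\) such that, for \(0\leq s<S\),
\begin{subequations}\label{eq:shape}
\begin{align}
&\|\phi\|_X+\|\phi_s\|_X\leq C,\label{eq:shape-upper}\\
&\phi\sim1\quad\text{for }|y|\geq1,\label{eq:shape-outer}\\
&{-\phi_s}\sim1\quad\text{and}\quad\phi\sim\mu+(S-s)+(y-y_*)^2\quad\text{for }y\in I.\label{eq:shape-inner}
\end{align}
\end{subequations}
The constants in \eqref{eq:shape} depend only on \(M\).
\end{lemma}

\begin{proof}
Integrating in time and using \eqref{eq:H}, we find
\begin{equation}\label{eq:center-outside}
0<\phi(0,s)\leq1-(1-\sigma)s,\qquad \phi(y,s)\geq1-(1-3\sigma)s\quad\text{for }|y|\geq1.
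\end{equation}
The first inequality gives \(S\leq1/(1-\sigma)<2\), and \eqref{eq:shape-upper} follows. The second then gives \(\phi\geq2\sigma\) for \(|y|\geq1\), which proves \eqref{eq:shape-outer}.

On \(I\) we have \(3\sigma\leq-\phi_s\leq C\) and \(3\sigma\leq\phi_{syy}\leq C\). By \eqref{eq:shape-upper}, \(\phi(\cdot,s)\) converges in \(C^2(I)\) as \(s\uparrow S\). The limit \(\phi(\cdot,S)\) is nonnegative and satisfies \(3\sigma S\leq\phi_{yy}(\cdot,S)\leq C\). Let \(\mu\) be its minimum on \(I\), attained at \(y_*\). This point is interior, because \(\phi(0,S)<\phi(\pm1,S)\) by \eqref{eq:center-outside}. Taylor's formula at \(y_*\), followed by integration of \(\phi_s\) from \(s\) to \(S\), yields
\begin{equation*}
\mu+3\sigma(S-s)+\frac{3\sigma}{2}S(y-y_*)^2\leq\phi(y,s)\leq\mu+C(S-s)+C(y-y_*)^2.
\end{equation*}
At \((y_*,0)\) the upper bound says that \(1\leq\mu+CS\). Therefore \((y-y_*)^2\leq4\mu+CS(y-y_*)^2\leq C\phi\), and \eqref{eq:shape-inner} is proved.
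\end{proof}

\subsection{From the Jacobian to sharp regularity}\label{sec:regularity}

\begin{proposition}\label{prop:regularity}
Suppose that \(T_*=\eps S<\infty\), that \(w\) is bounded on \(\R\times[0,T_*)\), and that \eqref{eq:shape} holds with \(\mu=0\) and some \(y_*\in(-1,1)\). Then \(\xi(s):=\eta(y_*,s)\) has a limit \(x_*\) as \(s\uparrow S\), and assertions \emph{(i)}--\emph{(iii)} of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
The limit exists because \(\xi'=\eps w\) is bounded. In this proof constants may depend on \(\eps,\delta,\alpha,\Omega\), but not on time. Put \(\tau:=S-s=(T_*-t)/\eps\). For \(\alpha\in[\gamma,1]\) put
\begin{equation*}
p:=1-(1-\alpha)\Bigl(\ell+\frac12\Bigr)=\frac{(2\ell+1)\alpha-(2\ell-1)}{2}\in[0,1],
\end{equation*}
and note that \(p=0\) exactly when \(\alpha=\gamma\).

\smallskip
\noindent\textit{Upper bound.} Let \(x=\eta(y,s)\) with \(y\in I\). By \eqref{eq:dictionary} and \eqref{eq:shape-inner},
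\begin{equation*}
|x-\xi|\leq C|y-y_*|\bigl(\tau+(y-y_*)^2\bigr)^\ell\leq C\phi^{\ell+1/2}.
\end{equation*}
Hence \(\phi=\phi^p(\phi^{\ell+1/2})^{1-\alpha}\geq c\,\tau^p|x-\xi|^{1-\alpha}\). Now \(|w_x|\leq C/\phi\) for every label, and \(\phi\sim1\) outside \(I\). It follows that
\begin{equation}\label{eq:slope-bound}
|w_x(x,t)|\leq C+C\tau^{-p}|x-\xi|^{\alpha-1}\qquad\text{for all }x\neq\xi.
\end{equation}
The integral of \(|x-\xi|^{\alpha-1}\) over any interval of length \(r\) is at most \(2r^\alpha/\alpha\). Since \(\Omega\) is bounded, we obtain
\begin{equation}\label{eq:holder-upper}
[w(\cdot,t)]_{C^\alpha(\Omega)}\leq C\tau^{-p},\qquad 0\leq t<T_*.
\end{equation}
This gives (ii) for \(\alpha=\gamma\), and therefore for all smaller exponents.

\smallskip
\noindent\textit{Lower bound.} For small \(\tau\) the interval \([y_*,y_*+\sqrt\tau]\) lies in \(I\), and \(\phi\sim\tau\) on it. By \eqref{eq:dictionary}, its image under \(\eta(\cdot,s)\) is an interval with left endpoint \(\xi\) and length comparable to \(\tau^{\ell+1/2}\), on which \(-w_x\sim1/\tau\). This proves (i). If \(x_*\in\Omega\), the image eventually lies in \(\Omega\). Comparing the values of \(w\) at its endpoints, we get
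\begin{equation*}
[w(\cdot,t)]_{C^\alpha(\Omega)}\geq c\,\tau^{-1}\tau^{(\ell+1/2)(1-\alpha)}=c\,\tau^{-p}.
\end{equation*}
Together with \eqref{eq:holder-upper}, this is the rate in (iii).

\smallskip
\noindent\textit{Localization.} Suppose that \(d:=\operatorname{dist}(x_*,\Omega)>0\). For \(t\) near \(T_*\) we have \(|\xi-x_*|\leq d/2\). Then \eqref{eq:slope-bound} with \(\alpha=\gamma\) bounds \(w_x\) uniformly on the two half-lines \(\pm(x-x_*)\geq d\). These are a distance \(2d\) apart and \(w\) is bounded, so \(w(\cdot,t)\) is uniformly Lipschitz on their union. This union contains the bounded set \(\Omega\), which completes the proof of (iii).
\end{proof}

\section{Singularity formation for the nonlocal equations}\label{sec:formation}

\subsection{Initial conditions and the explicit result}\label{sec:explicit}

In addition to \eqref{eq:H}, we ask that
\begin{equation}\label{eq:data}
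0<\delta\leq M\eps,\qquad \|w_0\|_{L^\infty}\leq M,\qquad \eps\,\|K*(w_0')^2\|_{L^\infty}\leq M.
\end{equation}

\begin{theorem}\label{thm:explicit}
For every \(M\geq2\) there is \(\eps_0=\eps_0(b,g,M)>0\) with the following property. Let \(0<\eps\leq\eps_0\), and let \(w_0\in H^\infty\) and \(\delta\) satisfy \eqref{eq:H} and \eqref{eq:data}, with \(h\) given by \eqref{eq:h}. Then the smooth solution of \eqref{eq:main} has lifespan \(T_*<2\eps\), and assertions \emph{(i)}--\emph{(iii)} of Theorem~\ref{thm:main} hold for some \(x_*\in\R\).
\end{theorem}

\subsection{Local existence and blow-up criterion}\label{sec:local}

We use the following standard fact, which is proved in Appendix~\ref{app:local} for completeness.

\begin{lemma}\label{lem:local}
For \(w_0\in H^\infty\), problem \eqref{eq:main} has a maximal solution \(w\in C^\infty([0,T_*);H^\infty)\), which is the only solution of \eqref{eq:nonlocal} in \(C([0,T_*);H^2)\) with this datum. If \(T_*<\infty\), then \(|w|+|w_x|\) is unbounded on \(\R\times[0,T_*)\).
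\end{lemma}

In particular, Section~\ref{sec:flow} applies to \(w\), with \(F=g(w)-P\).

\subsection{Bootstrap estimates}\label{sec:bootstrap}

Let \(w_0\) satisfy \eqref{eq:H} and \eqref{eq:data}, and let \(A>M\) be a constant to be fixed later. Throughout this subsection we assume that
\begin{equation}\label{eq:small}
\sqrt\eps\leq\frac1{4M},\qquad 2\eps A\leq1,
\end{equation}
and that, for some \(0<S\leq T_*/\eps\),
\begin{equation}\label{eq:boot}
\|\phi_s(\cdot,s)+h\|_X\leq\sqrt\eps,\qquad \|w(\cdot,\eps s)\|_{L^\infty}\leq A,\qquad 0\leq s<S.
\end{equation}
By Lemma~\ref{lem:shape}, \(S<2\) and \eqref{eq:shape} holds. Constants \(C\) depend only on \(b\) and \(M\), while constants \(C_A\) may also depend on \(g\) and \(A\). We write
\begin{equation*}
\tau:=S-s\in(0,2),\qquad \theta:=\max\Bigl\{\frac12,\ \frac32-\ell\Bigr\}.
\end{equation*}
Since \(\ell>1/2\), we have \(\theta<1\). Thus \(1\leq C\tau^{-\theta}\) and \(\int_0^S\tau^{-\theta}\,ds\leq C\).

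\begin{lemma}\label{lem:pressure}
At each time \(t=\eps s\) with \(0\leq s<S\),
\begin{equation*}
\|P\|_{L^\infty}+\|P_x\|_{L^\infty}\leq C_A+C\eps^{-1}\tau^{-\theta}.
\end{equation*}
\end{lemma}

\begin{proof}
We have \(|K'|=K\) almost everywhere, \(\int K=1\), and \(|g(w)|\leq C_A\). So it suffices to show that \(K*w_x^2\leq C\eps^{-1}\tau^{-\theta}\). Changing variables by \eqref{eq:dictionary}, we have for every \(x\in\R\)
\begin{equation}\label{eq:energy-labels}
(K*w_x^2)(x,t)=\frac{\ell^2\delta}{\eps^2}\int_\R K\bigl(x-\eta(y,s)\bigr)\,\phi_s^2\,\phi^{\ell-2}\,dy.
\end{equation}
Since \(\phi\leq C\) and \(\ell-2\geq-\theta-\frac12\), the lower bound in \eqref{eq:shape-inner} gives
\begin{equation*}
\int_I\phi^{\ell-2}\,dy\leq C\int_I\phi^{-\theta-1/2}\,dy\leq C\int_\R(\tau+z^2)^{-\theta-1/2}\,dz\leq C\tau^{-\theta}.
\end{equation*}
As \(K\) and \(\phi_s\) are bounded and \(\delta\leq M\eps\), the labels in \(I\) contribute at most \(C\eps^{-1}\tau^{-\theta}\) to \eqref{eq:energy-labels}.

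Outside \(I\) we have \(\phi\sim1\). Moreover, \eqref{eq:boot} gives \(\phi_s^2\leq2h^2+2\eps\) and \(|\eta-\delta y|\leq2\eps A\leq1\), so that \(K(x-\eta)\leq3K(x-\delta y)\). Substituting \(z=\delta y\) and using \eqref{eq:h} and \eqref{eq:data}, we bound the contribution of these labels by
\begin{equation*}
C\int_\R K(x-z)\bigl(w_0'(z)^2+\eps^{-1}\bigr)\,dz\leq C\eps^{-1}.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:acceleration}
For \(0\leq s<S\), we have \(\|\phi_{ss}(\cdot,s)\|_X\leq C_A\,\eps\,\tau^{-\theta}\).
\end{lemma}

\begin{proof}
By \eqref{eq:ode}, we must show that \(\|F\phi\|_X\leq C_A\eps^{-1}\tau^{-\theta}\). Lemma~\ref{lem:pressure} gives
\begin{equation}\label{eq:F-bound}
|F|+|P_x|\leq C_A\eps^{-1}\tau^{-\theta}\quad\text{on }\R,
\end{equation}
which takes care of \(\|F\phi\|_{L^\infty(\R)}\). Now let \(y\in I\). On functions of \((x,t)\), the derivative \(\partial_y\) acts as \(\delta\phi^\ell\partial_x\). Hence
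\begin{align*}
(F\phi)_y&=F\phi_y+(\delta\phi^\ell F_x)\,\phi,\\
(F\phi)_{yy}&=F\phi_{yy}+(\ell+2)(\delta\phi^\ell F_x)\,\phi_y+\delta^2\phi^{2\ell+1}F_{xx}.
\end{align*}
In view of \eqref{eq:shape-upper} and \eqref{eq:F-bound}, only \(\delta\phi^\ell F_x\) and \(\delta^2\phi^{2\ell+1}F_{xx}\) remain to be estimated. From \(F=g(w)-P\) and \(P_{xx}=-F-\frac{3-b}2w_x^2\) we get
\begin{equation*}
F_x=g'(w)w_x-P_x,\qquad F_{xx}=F+\Bigl(g''(w)+\frac{3-b}{2}\Bigr)w_x^2+g'(w)w_{xx}.
\end{equation*}
The second identity in \eqref{eq:dictionary} and its \(y\)-derivative are
\begin{equation*}
\eps\phi\,w_x=\ell\phi_s,\qquad \eps\delta\phi^{\ell+2}w_{xx}=\ell(\phi\phi_{sy}-\phi_s\phi_y),
\end{equation*}
and both right-hand sides are bounded on \(I\) by \eqref{eq:shape-upper}. Consequently,
\begin{align*}
\delta\phi^\ell|F_x|&\leq C_A\frac\delta\eps\bigl(\phi^{\ell-1}+\tau^{-\theta}\bigr),\\
\delta^2\phi^{2\ell+1}|F_{xx}|&\leq C_A\Bigl(\frac{\delta^2}{\eps}\tau^{-\theta}+\frac{\delta^2}{\eps^2}\phi^{2\ell-1}+\frac\delta\eps\phi^{\ell-1}\Bigr).
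\end{align*}
Here \(\delta\leq M\eps\) and \(\phi^{2\ell-1}\leq C\). Since \(\ell-1>-\theta\), we also have \(\phi^{\ell-1}\leq C\phi^{-\theta}\leq C\tau^{-\theta}\) by \eqref{eq:shape-inner}. Both quantities are therefore at most \(C_A\tau^{-\theta}\), which suffices because \(\eps\leq1\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}\label{sec:proof}

Assume \eqref{eq:small} and \eqref{eq:boot}. By \eqref{eq:nonlocal}, the \(s\)-derivative of \(w(\eta(y,s),\eps s)\) is \(-\eps P_x\). Integrating the bounds of Lemmas~\ref{lem:pressure} and~\ref{lem:acceleration} in time, we obtain
\begin{equation*}
\|w(\cdot,\eps s)\|_{L^\infty}\leq M+C_1+C_A\eps,\qquad \|\phi_s(\cdot,s)+h\|_X\leq C_A\eps,\qquad 0\leq s<S,
\end{equation*}
where \(C_1\) depends only on \(b\) and \(M\). We first fix \(A:=M+C_1+2\). We then choose \(\eps_0\) so that \eqref{eq:small} and \(C_A\eps\leq\sqrt\eps/2\) hold for \(\eps\leq\eps_0\). With these choices, \eqref{eq:boot} implies
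\begin{equation}\label{eq:improved}
\|\phi_s(\cdot,s)+h\|_X\leq\frac{\sqrt\eps}2,\qquad \|w(\cdot,\eps s)\|_{L^\infty}\leq A-1,\qquad 0\leq s<S.
\end{equation}

Both norms are continuous on \([0,T_*/\eps)\). Indeed, \(\phi\) is smooth, and \(w_t\) and \(\phi_{ss}=\eps^2F\phi/\ell\) are bounded on \(\R\), locally uniformly in time. At \(s=0\) the inequalities in \eqref{eq:boot} are strict, so there is a largest \(S\in(0,T_*/\eps]\) for which \eqref{eq:boot} holds. By \eqref{eq:improved} and continuity, \(S=T_*/\eps\).

Thus \(w\) is bounded on \(\R\times[0,T_*)\), and Lemma~\ref{lem:shape} gives \(T_*<2\eps\) together with \eqref{eq:shape}. If \(\mu\) were positive, \(\phi\) would have a positive lower bound. Then \(w_x\) would be bounded by \eqref{eq:dictionary}, contrary to Lemma~\ref{lem:local}. So \(\mu=0\), and Proposition~\ref{prop:regularity} gives (i)--(iii). \qed

\begin{remark}[The self-similar profile]\label{rem:profile}
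The profiles of \cite{KKS} can be recovered after the fact. By Lemma~\ref{lem:acceleration}, \(\phi_s\) extends continuously to \(I\times[0,S]\). Put \(a_1:=-\phi_s(y_*,S)>0\) and \(a_2:=\frac12\phi_{yy}(y_*,S)>0\). At the label \(y=y_*+(a_1\tau/a_2)^{1/2}\rho\), Taylor's formula gives \(\phi/\tau\to a_1(1+\rho^2)\) as \(\tau\to0\), locally uniformly in \(\rho\). By \eqref{eq:dictionary}, at \(x=\eta(y,s)\) we then have
\begin{equation*}
(T_*-t)\,w_x(x,t)\to-\frac{\ell}{1+\rho^2},\qquad \frac{x-\eta(y_*,s)}{(T_*-t)^{\ell+1/2}}\to k\int_0^\rho(1+z^2)^\ell\,dz,
\end{equation*}
with \(k=\delta(a_1/\eps)^{\ell+1/2}a_2^{-1/2}\). In other words, the rescaled slope converges locally uniformly to the function \(U'\) defined parametrically by
\begin{equation}\label{eq:profile}
U'(Y)=-\frac{\ell}{1+\rho^2},\qquad Y=k\int_0^\rho(1+z^2)^\ell\,dz.
\end{equation}
For \(k=2(2\ell)^{-\ell}\beta^{-1/2}\), this is the slope of the profile \(U_\beta\) of \cite[Section~2]{KKS}.
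\end{remark}

\appendix

\section{Admissible initial data}\label{app:data}

\subsection{An open class, and the proof of Theorem~\ref{thm:main}}\label{app:open}

Take any \(\Psi\in H^\infty\) such that \(\Psi'\) attains its minimum only at the origin, with \(\Psi'(0)=-\ell\) and \(\Psi'''(0)>0\). An example is \(\Psi(x)=-\ell xe^{-x^2}\). Choose \(d\in(0,1]\) such that \(\Psi'<0<\Psi'''\) on \([-d,d]\), and set
\begin{equation*}
w_0(x):=\Psi(x/\eps),\qquad \delta:=d\eps.
\end{equation*}
Then \(h(y)=-\Psi'(dy)/\ell\) does not depend on \(\eps\) and tends to zero at infinity. Also,
\begin{equation*}
\eps\|K*(w_0')^2\|_{L^\infty}\leq\frac\eps2\|w_0'\|_{L^2}^2=\frac12\|\Psi'\|_{L^2}^2.
\end{equation*}
Hence \eqref{eq:H} and \eqref{eq:data} hold with some \(M\) independent of \(\eps\). Fix \(\eps<\eps_0(b,g,2M)\).

Let \(\widetilde w_0\in H^\infty\) be close to \(w_0\) in \(H^4\), and hence in \(W^{3,\infty}\). Keep \(\delta\), put \(\widetilde\eps:=-\ell/\widetilde w_0'(0)\), and define \(\widetilde h\) from \(\widetilde w_0,\widetilde\eps,\delta\) by \eqref{eq:h}. Then \(\widetilde h(0)=1\), the number \(\widetilde\eps\) is close to \(\eps\), and \(\widetilde h\) is close to \(h\) in \(W^{2,\infty}(\R)\). So \eqref{eq:H} and \eqref{eq:data} hold for \(\widetilde w_0\) with \(2M\) in place of \(M\). Theorem~\ref{thm:explicit} therefore applies throughout an \(H^4\)-neighborhood of \(w_0\) in \(H^\infty\). This proves Theorem~\ref{thm:main}. \qed

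\medskip
For the example above, \(w_0\) is a Schwartz function with \(w_0'(0)=-\ell/\eps\) and \(w_0''(0)=0\). Our open set thus also contains a non-empty relatively open class in the weighted and constrained sense of \cite{KKS}.

\subsection{The data of Kim, Kwon, and Shim}\label{app:KKS-data}

This subsection serves only for comparison. We show that the data of \cite[Theorem~5.1]{KKS} satisfy \eqref{eq:H} and \eqref{eq:data} with \(M\) independent of \(w_0\) and of \(\eps\leq1\). All constants below are independent of both.

Write \(V(Y):=\eps w_0'(\eps^{\ell+1/2}Y)\) and \(r:=2/(2\ell+1)<1\). The assumptions in \cite[Section~5.1]{KKS} include \(w_0\in H^\infty\), \(V(0)=-\ell\), and
\begin{equation*}
|w_0|+|V''|+|V'''|\leq C,\qquad |V-U'|\leq\min\Bigl\{\frac{NY^2}{1+Y^2},\frac{C}{1+|Y|^r}\Bigr\},
\end{equation*}
with a fixed \(N<\ell/2\). Here \(U'\) is given by \eqref{eq:profile} with \(k=2(2\ell)^{-\ell}\beta^{-1/2}\), where \(\beta\geq576\) if \(\ell<2\) and \(\beta=1\) otherwise.

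In both cases \(2^\ell k\leq1\), so \(|Y|\leq|\rho|\) whenever \(|\rho|\leq1\). Treating \(|\rho|\leq1\) and \(|\rho|\geq1\) separately, we see that \(\ell+U'=\ell\rho^2/(1+\rho^2)\geq\frac\ell2Y^2/(1+Y^2)\). Moreover, \(|Y|\leq k(1+\rho^2)^{1/r}\) gives \(|U'|\leq C|Y|^{-r}\). With \(c:=\ell/2-N>0\), we conclude that
\begin{equation*}
\ell+V(Y)\geq\frac{cY^2}{1+Y^2},\qquad |V(Y)|\leq C\min\{1,|Y|^{-r}\}.
\end{equation*}
The first inequality forces \(V'(0)=0\) and \(V''(0)\geq2c\). Hence \(V''\geq c\) and \(V\leq-\ell/2\) on \([-d,d]\) for some constant \(d\in(0,1]\). Take \(\delta:=d\eps^{\ell+1/2}\leq\eps\). Then \(h(y)=-V(dy)/\ell\) satisfies \eqref{eq:H} for a large constant \(M\). Finally, at \(x=\eps^{1/r}Y\),
\begin{equation*}
\eps\,w_0'(x)^2=\eps^{-1}V(Y)^2\leq C\eps^{-1}|Y|^{-r}=C|x|^{-r}.
\end{equation*}
Since \(0<r<1\), the function \(K*|x|^{-r}\) is bounded, and \eqref{eq:data} follows. Thus Theorem~\ref{thm:explicit} contains \cite[Theorem~5.1]{KKS}, including the bound \(T_*\leq2\eps\).

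\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

We use the classical energy method. The Moser inequalities (see \cite[Chapter~2]{Majda}) state that, for integers \(k\geq1\) and smooth \(f\) with \(f(0)=0\),
\begin{gather*}
\|uv\|_{H^k}\leq C_k\bigl(\|u\|_{L^\infty}\|v\|_{H^k}+\|v\|_{L^\infty}\|u\|_{H^k}\bigr),\qquad \|f(u)\|_{H^k}\leq C_{f,k}(\|u\|_{L^\infty})\|u\|_{H^k},\\
\|\partial_x^k(uv)-u\partial_x^kv\|_{L^2}\leq C_k\bigl(\|u_x\|_{L^\infty}\|v\|_{H^{k-1}}+\|v\|_{L^\infty}\|u\|_{H^k}\bigr).
\end{gather*}
Write \eqref{eq:nonlocal} as \(w_t=G(w)\), where
\begin{equation*}
G(u):=-uu_x-\partial_x(1-\partial_x^2)^{-1}\Bigl(g(u)+\frac{3-b}2u_x^2\Bigr).
\end{equation*}
The operator \(\partial_x(1-\partial_x^2)^{-1}\) is bounded from \(H^{k-1}\) to \(H^k\). The inequalities above and the identity \(\int u\,\partial_x^ju\,\partial_x^{j+1}u=-\frac12\int u_x(\partial_x^ju)^2\) therefore give
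\begin{equation}\label{eq:tame}
(G(u),u)_{H^k}\leq C_k(\|u\|_{W^{1,\infty}})\|u\|_{H^k}^2,\qquad u\in H^\infty,\quad k\geq2,
\end{equation}
with nondecreasing functions \(C_k\). If \(\|u\|_{H^2},\|v\|_{H^2}\leq R\) and \(z:=u-v\), we also have
\begin{equation}\label{eq:difference}
(G(u)-G(v),z)_{H^1}\leq C_R\|z\|_{H^1}^2.
\end{equation}
To see this, write \(uu_x-vv_x=uz_x+zv_x\). Then \((uz_x,z)_{H^1}=\frac12\int u_x(z_x^2-z^2)\), while each of \(\|zv_x\|_{H^1}\), \(\|g(u)-g(v)\|_{L^2}\), and \(\|u_x^2-v_x^2\|_{L^2}\) is at most \(C_R\|z\|_{H^1}\). Uniqueness follows from \eqref{eq:difference} and Gronwall's inequality.

Let \(\Pi_n\) be the projection onto frequencies in \([-n,n]\). The problem \(\partial_tw_n=\Pi_nG(w_n)\), \(w_n(0)=\Pi_nw_0\), \(n\geq1\), is a locally Lipschitz ordinary differential equation in \(\Pi_nL^2\). By \eqref{eq:tame} with \(k=2\) and the embedding \(H^2\subset W^{1,\infty}\), the \(w_n\) exist and are uniformly bounded in \(H^2\) on an interval \([0,T]\), where \(T>0\) depends only on an upper bound for \(\|w_0\|_{H^2}\). By \eqref{eq:tame} again, they are uniformly bounded there in every \(H^k\). In particular, \(\|(1-\Pi_n)G(w_n)\|_{H^1}\leq C/n\). So \eqref{eq:difference} and Gronwall's inequality show that \((w_n)\) is Cauchy in \(C([0,T];H^1)\), and then in every \(C([0,T];H^k)\) by interpolation. The limit solves \(w_t=G(w)\), and this equation makes it smooth in time.

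Finally, suppose that the maximal time \(T_*\) is finite and that \(\|w(\cdot,t)\|_{W^{1,\infty}}\) is bounded on \([0,T_*)\). Then \eqref{eq:tame} bounds \(\|w(\cdot,t)\|_{H^2}\) on \([0,T_*)\). Restarting the construction at a time close to \(T_*\) extends the solution past \(T_*\), a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{ACHS} S. J. Armstrong, G. Chen, T. Huang, and Y. Shen, \emph{Regularity of structurally stable cusp singularities for two families of quasilinear wave-type equations}, arXiv:2609.12926.

\bibitem{BSV} T. Buckmaster, S. Shkoller, and V. Vicol, \emph{Formation of shocks for 2D isentropic compressible Euler}, Comm. Pure Appl. Math. \textbf{75} (2022), 2069--2120.

\bibitem{CE} A. Constantin and J. Escher, \emph{Wave breaking for nonlinear nonlocal shallow water equations}, Acta Math. \textbf{181} (1998), 229--243.

\bibitem{KKKS} Y. Kim, D. Koo, B. Kwon, and W. Shim, \emph{Stable \(C^{7/9}\) cusp formation for the Novikov equation}, arXiv:2608.29236.

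\bibitem{KK} Y. Kim and B. Kwon, \emph{Emergence of cuspons through wave breaking}, arXiv:2610.01109.

\bibitem{KKS-rSV} Y. Kim, B. Kwon, and W. Shim, \emph{Asymptotic self-similar blow-up for the regularized Saint-Venant equations}, arXiv:2604.03188.

\bibitem{KKS} Y. Kim, B. Kwon, and W. Shim, \emph{Self-similar cusp formation in a large class of nonlocal transport equations}, arXiv:2611.15174.

\bibitem{KKY} Y. Kim, B. Kwon, and J. Yoon, \emph{Sharp regularity of gradient blow-up solutions in the Camassa--Holm equation}, arXiv:2412.00558.

\bibitem{Lenells} J. Lenells, \emph{The Hunter--Saxton equation describes the geodesic flow on a sphere}, J. Geom. Phys. \textbf{57} (2007), 2049--2064.

\bibitem{Majda} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Applied Mathematical Sciences 53, Springer, 1984.

\bibitem{NSV} I. Neal, S. Shkoller, and V. Vicol, \emph{A characteristics approach to shock formation in 2D Euler with azimuthal symmetry and entropy}, arXiv:2302.01289.

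\bibitem{Preston} S. C. Preston, \emph{Solar models and McKean's breakdown theorem for the \(\mu\)CH and \(\mu\)DP equations}, arXiv:2107.11917.

\bibitem{SS} A. Sarria and R. Saxton, \emph{Blow-up of solutions to the generalized inviscid Proudman--Johnson equation}, J. Math. Fluid Mech. \textbf{15} (2013), 493--523.

\bibitem{SW} J.-C. Saut and Y. Wang, \emph{Refined wave breaking for the generalized Fornberg--Whitham equation}, arXiv:2602.22924.

\end{thebibliography}

\end{document}
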